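\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\T{\mathbb T}\def\D{\mathbb D}\def\1{\mathbf 1}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}
\def\cR{\mathcal R}\def\cG{\mathcal G}\def\cT{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{Diffusion in the discrete KdV model started from a general i.i.d.\ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The only non-degenerate i.i.d.\ configurations whose law is preserved by the modified discrete Korteweg--de Vries dynamics are generalized inverse Gaussian. We describe what happens to the others. Let the logarithms of the initial values be i.i.d., with a bounded density and all exponential moments. We prove that near the characteristic the height profile at time $t$ is the initial profile translated by $vt+Z_t$, where $Z_t/\sqrt t$ is asymptotically normal with positive variance.

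If the initial profile has no drift, the current along the characteristic is therefore of order $t^{1/4}$ with a non-Gaussian limit, and the space-time correlation converges to a heat kernel. The dynamics is deterministic and reversible, and no invariant measure is used.
\end{abstract}

\section{The discrete KdV model without detailed balance}

Fix distinct $\alpha,\beta>0$. The modified discrete Korteweg--de Vries (KdV) model is the recursion
\begin{equation}\label{kdv}
(x_n^t,y_n^t)=F(x_n^{t-1},y_{n-1}^t),\qquad
F(x,y)=\left(y\,\tfrac{1+\beta xy}{1+\alpha xy},\;x\,\tfrac{1+\alpha xy}{1+\beta xy}\right),
\end{equation}
for positive numbers indexed by $n\in\Z$ and $t\ge1$. Croydon and Sasada (2020) showed that an i.i.d.\ configuration is invariant exactly when $F$ preserves a corresponding product law, a condition they call detailed balance. They found generalized inverse Gaussian (GIG) solutions and conjectured that there are no others. Bao and Noack (2021) proved this for smooth densities, and Letac and Weso\l owski (2022) proved it in general.

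The characterization has a negative side. If the $x_n^0$ are i.i.d.\ with any other non-degenerate law, the system is out of equilibrium and its law at later times is unknown. We show that its fluctuations can nevertheless be determined, and that they have the same form for all laws in a large class. In particular we obtain normal diffusion of a conserved density together with anomalous fluctuations of its current. This combination has been predicted for integrable systems in symmetric equilibrium states. Here it is proved for initial laws which need be neither invariant, nor close to invariant, nor symmetric.

The method is as follows. To each lattice point $p$ we attach a function $u_p$ of a spectral parameter in the unit disc, harmonic except for known poles. At time zero $u_p$ is essentially the logarithm of a product of i.i.d.\ matrices. At later times we know nothing about its law, but we prove a pathwise implication: near the unit circle, where $u_p$ clearly exceeds one of the time-zero functions, so does its normal derivative. Thus $u_p$ solves a nonlinear boundary problem whose coefficients depend only on the initial data. The maximum principle gives its first order, and Green's formula gives its fluctuations.

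Section 2 states the results. Section 3 considers GIG data. Section 4 proves Theorem \ref{main}, and Section 5 discusses earlier work.

\section{The height function and the limit theorems}

Put $a=\sqrt\alpha$, $b=\sqrt\beta$, $\xi_n^t=\log(ax_n^t)$ and $\eta_n^t=\log(by_n^t)$. Then \eqref{kdv} reads
\begin{equation}\label{log}
\xi_n^t=\eta_{n-1}^t+\varphi(\xi_n^{t-1}+\eta_{n-1}^t),\qquad
\eta_n^t=\xi_n^{t-1}-\varphi(\xi_n^{t-1}+\eta_{n-1}^t),
\end{equation}
where $\varphi(s)=\log\frac{a+be^s}{b+ae^s}$ is bounded and $|\varphi'|\le q:=\frac{|a-b|}{a+b}<1$. The second equation is a contraction in $\eta$. Hence an initial row of polynomial growth determines a unique solution, and $|\xi_n^t-\xi^0_{n-t}|\le Ct$.

Since \eqref{log} conserves $\xi+\eta$, there is a height function $h$ with
$$h(0,0)=0,\qquad h(n,t)-h(n-1,t)=\xi_n^t,\qquad h(n,t-1)-h(n,t)=\eta_n^t.$$
Up to sign, $h(n,t)$ is the total current of $\xi$ through a path from $(0,0)$ to $(n,t)$. We write $h_0(x)=h(\lfloor x\rfloor,0)$ and assume throughout:

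\medskip\noindent
(H)\quad The variables $\xi_n=\xi_n^0$ are i.i.d., have a bounded density, and $\E e^{k|\xi_0|}<\infty$ for all $k$.
\medskip

We write $Y\prec b_t$, or $Y=O_\prec(b_t)$, if for all $\epsilon,k>0$ we have $\P(|Y|>t^\epsilon b_t)\le t^{-k}$ for large $t$. If $Y$ depends on parameters, the bound is meant to hold for all of them simultaneously.

\begin{theorem}\label{main}
Assume {\rm(H)}. There are constants $v,\sigma,c>0$ with the following property. For each $A>v$ there are random variables $X(n,t)$ and $Z_t$ such that:
\begin{enumerate}
\item[(i)] For $|n|\le At$,
$$h(n,t)-h_0(X(n,t))\prec1\qquad\mbox{and}\qquad X(n,t)-(n-vt)\prec\sqrt t.$$
\item[(ii)] For $|n-vt|\le t^{1/2+c}$,
$$X(n,t)-(n-vt-Z_t)\prec t^{1/2-c}.$$
\item[(iii)] $Z_t$ is centred and independent of $(\xi_x)_{|x|\le t^{0.6}}$. Moreover $\Var Z_t/t\to\sigma^2$, and $Z_t/\sqrt t$ converges in law to $N(0,\sigma^2)$.
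\end{enumerate}
\end{theorem}

The constants $v$ and $\sigma$ depend on the initial law. They are obtained in Section \ref{concl} as limits of explicit expressions, but in general not in closed form.

If $m=\E\xi_0\ne0$, the theorem gives $h(\lfloor vt\rfloor,t)/\sqrt t\to N(0,m^2\sigma^2)$ in law. The centred case is different.

\begin{theorem}\label{anom}
Assume {\rm(H)} and $\E\xi_0=0$, and let $\chi=\Var\xi_0$. Let $B$ be a two-sided standard Brownian motion and $W$ an independent $N(0,1)$ variable. As $t\to\infty$:
\begin{enumerate}
\item[(a)] For $u\ne v$, $\;t^{-1/2}h(\lfloor ut\rfloor,t)\to N(0,\chi|u-v|)$ in law.
\item[(b)] In law, for locally uniform convergence in $y\in\R$,
$$t^{-1/4}\,h(\lfloor vt+y\sqrt t\rfloor,t)\;\longrightarrow\;\sqrt\chi\,B(y-\sigma W).$$
\item[(c)] For every smooth compactly supported function $g$,
$$\sum_{n\in\Z}g\left(\tfrac{n-vt}{\sqrt t}\right)\Cov(\xi_n^t,\xi_0^0)\;\longrightarrow\;\chi\int_\R g(y)\,\tfrac{e^{-y^2/(2\sigma^2)}}{\sqrt{2\pi\sigma^2}}\,dy.$$
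\end{enumerate}
\end{theorem}

At $y=0$ the limit in (b) has the law of $\sqrt{\chi\sigma|W|}\,W'$, with $W'$ an independent copy of $W$. This is known as the M-Wright law.

\begin{proof}
Increments of $h_0$ over intervals of length $L\ge1$ in $[-Ct,Ct]$ are $\prec\sqrt L$. So (i) gives $h(n,t)=h_0(n-vt)+O_\prec(t^{1/4})$, whence (a). In the range of (ii) we get
\begin{equation}\label{shift}
h(n,t)=h_0(n-vt-Z_t)+O_\prec(t^{1/4-c/2}),
\end{equation}
and $Z_t\prec\sqrt t$. Now (b) follows from (iii) and Donsker's theorem.

Let $V(n)=\E h(n,t)^2$. Invariance under spatial shifts gives
$$\Cov(\xi_n^t,\xi_0^0)=\tfrac12\left(V(n+1)+V(n-1)-2V(n)\right).$$
All moments of $h(n,t)$ grow polynomially, so the error in \eqref{shift} is $o(t^{1/4})$ in $L^2$. Conditioning on $Z_t$ we get $V(\lfloor vt+y\sqrt t\rfloor)/\sqrt t\to\chi\E|y-\sigma W|$ locally uniformly. After summation by parts, the sum in (c) tends to $\frac\chi2\int g''(y)\,\E|y-\sigma W|\,dy=\chi\E g(\sigma W)$.
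\end{proof}

\section{The case of GIG laws}

The invariant i.i.d.\ laws are those for which $\xi$ has a density proportional to $e^{\lambda s-\gamma a\cosh s}$, with $\lambda\in\R$ and $\gamma>0$. They satisfy (H), and they are centred when $\lambda=0$.

By the Burke property of Croydon and Sasada (2020), the variables $(\eta_0^t)_{t\ge1}$ are then i.i.d., with density proportional to $e^{\lambda s-\gamma b\cosh s}$. For $\lambda=0$, comparing the ordinary central limit theorem for $h(0,t)$ with Theorem \ref{anom}(a) at $u=0$ yields
$$v=\frac{\Var\eta}{\Var\xi}=\frac{K_0(\gamma a)}{K_0(\gamma b)}\;
\frac{\partial_\nu^2K_\nu(\gamma b)}{\partial_\nu^2K_\nu(\gamma a)}\bigg|_{\nu=0},$$
where $K_\nu$ is the modified Bessel function. Nothing in this section is used below.

\section{Proof of Theorem \ref{main}}

Let $T$ be a power of two with $T\le t\le2T$, and put
$$\tau=T^{-40},\qquad\delta=\tau^7,\qquad\kappa=10^{-3}.$$
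The letters $c,C$ denote positive constants which may change from line to line.

We use three conventions. First, all the variables we estimate have polynomially bounded moments, so bounds $\prec$ pass to moments. Second, by Rosenthal's inequality, a sum of independent centred variables which are $\prec L$ and have total variance $\prec V$ is $\prec L+\sqrt V$. Third, uniformity in the spectral parameter, and in arcs, follows from a union bound over a net of polynomial size. Indeed, the harmonic functions involved are polynomially bounded and are evaluated at distance at least $\delta/2$ from the unit circle.

\subsection{Reduction to a rectangle and transfer matrices}

Let $N=\lceil A't\rceil$, where $A'\ge4A$ is a large constant. Solve \eqref{log} in the rectangle $[-N,N]\times[0,t]$ with the given bottom row and with $\eta_{-N}^s=0$ for all $s$.

Measure the difference from the true solution in the supremum norm with weight $q^{-(n+N)/2}$. By \eqref{log}, one time step multiplies this norm by at most $C$ and adds at most $C$ times the true value of $|\eta_{-N}^s|$. So if $A'$ is large, the two height functions differ by $O_\prec(1)$ on $n\ge-N/2$. From now on we work with the solution in the rectangle.

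Orient the edges to the right and downwards. The increment of $h$ along an edge is its variable, $\xi$ or $\eta$. Give the weight $\mu=a$ to horizontal edges and $\mu=b$ to vertical ones. To an edge with weight $\mu$ and variable $\xi$ attach
$$M_\mu(\xi)=\frac1{\mu+z}\begin{pmatrix}\mu e^\xi&z\\z&\mu e^{-\xi}\end{pmatrix},\qquad \zeta=\frac{a-z}{a+z},\qquad d=1-|\zeta|.$$
The half-plane $\Re z>0$ is the disc $|\zeta|<1$. The determinant of $M_a$ is $\zeta$. That of $M_b$ is an automorphism of the disc vanishing at $\zeta_b=\frac{a-b}{a+b}$. Direct multiplication shows that \eqref{log} implies
\begin{equation}\label{lax}
M_b(\eta_{n-1}^t)M_a(\xi_n^{t-1})=M_a(\xi_n^t)M_b(\eta_n^t).
\end{equation}
So the product $M_\Gamma$ along a path $\Gamma$ depends only on its ends. Edges traversed backwards contribute inverses.

Let $O=(-N,t)$ and $O'=(N,0)$. Adding the off-diagonal entries in \eqref{lax}, we see that $\sum\mu\cosh\xi$ is the same along all oriented paths from $O$ to $O'$. Every edge lies on such a path. Hence, outside an event of probability $O(t^{-k})$ for all $k$,
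\begin{equation}\label{edge}
\mbox{all edge variables are at most $2\log t$ in modulus.}
\end{equation}
We assume \eqref{edge} in all pathwise arguments.

Let $\1=(1,1)^T$. For an oriented path put
$$P_\Gamma=\tfrac12\1^TM_\Gamma\1,\qquad\Lambda_\Gamma=\log|P_\Gamma|-\tfrac12\log|\det M_\Gamma|.$$
For $s\in\mathbb C^2$ let $s_\pm=(s_1\pm s_2)/\sqrt2$, and let $\mathcal C=\{s:|s_-|\le|s_+|\}$. We have $M_\mu(\xi)=DKD$, where $D=\mathrm{diag}(e^{\xi/2},e^{-\xi/2})$ preserves the form $|s_+|^2-|s_-|^2$, and $K$ fixes $s_+$ and multiplies $s_-$ by $\det M_\mu$. So for $|\zeta|\le1$ the matrices do not decrease this form, and they preserve $\mathcal C$. It follows that $|P_\Gamma|\ge1$, and that $\|\1^TM_\Gamma\|$ and $\|M_\Gamma\1\|$ are comparable to $|P_\Gamma|$.

For $r,s\in\mathcal C$ we have $|r^TKs|\ge(1-|\det M_\mu|)\,|r_+s_+|$. Therefore, if $r=\1^TM_\Gamma$ and $\xi$ is the last variable of $\Gamma$,
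\begin{equation}\label{cone}
|rs|\ge c\,d\,e^{-|\xi|}\|r\|\,\|s\|\qquad(s\in\mathcal C).
\end{equation}
The same holds for the column $M_\Gamma\1$, with the first variable of $\Gamma$. Note that $(1,0)$ and $(0,1)$ belong to $\mathcal C$. In particular, for consecutive oriented paths,
\begin{equation}\label{add}
|\Lambda_{\Gamma\Gamma'}-\Lambda_\Gamma-\Lambda_{\Gamma'}|\le C\log(2/d)+|\xi|.
\end{equation}

\subsection{The Lyapunov exponent of the initial law}

Write $P_n$ and $\Lambda_n$ for a horizontal path carrying $n$ of the initial variables. By \eqref{add}, the limit $\gamma=\lim\E\Lambda_n/n$ exists and $|\E\Lambda_n-n\gamma|\le C\log(2/d)$. The function $\gamma_0=\gamma+\frac12\log|\zeta|$ is harmonic, bounded and non-negative in the disc.

Again by \eqref{add}, changing one variable changes $\Lambda_n$ by at most $C\log(2/d)$ plus the moduli of the variables concerned and of their neighbours. Burkholder's inequality gives
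\begin{equation}\label{conc}
\Lambda_n-n\gamma\prec\sqrt n\qquad(n\le CT,\ d\ge\delta/2).
\end{equation}

Let $\partial=-|\zeta|\,\partial/\partial|\zeta|$ be the inward radial derivative. We have
\begin{equation}\label{pois}
\partial\log|\zeta-w|=\tfrac12\left(\mathcal P(w,\zeta)-1\right),\qquad\mathcal P(w,\zeta)=\tfrac{|w|^2-|\zeta|^2}{|w-\zeta|^2}.
\end{equation}
The polynomial $P_n$ has degree at most $n$ and no zeros in the disc. So $\partial\Lambda_n\ge0$ and $\partial\gamma\ge0$. For the same reason, the total variation of $\gamma$ on a circle $|\zeta|=1-d$ is at most $C\log(2/d)$.

\begin{proposition}\label{lyap}
For $|\zeta|<1$,
$$\frac{c\,|1+\zeta|^2}{\log^2(4/|1-\zeta|)}\le\gamma_0(\zeta)\le C|1+\zeta|,\qquad
|\nabla\gamma_0(\zeta)|\le C\,d^{-2/3}|1-\zeta^2|^{-1/3}.$$
\end{proposition}

\begin{proof}
\emph{Upper bound.} At $\zeta=-1$ the matrix $M_a(\xi)$ is a permutation matrix. So $\|M_a(\xi)\|\le1+|1+\zeta|e^{|\xi|}$, which gives the bound.

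\emph{Gradient.} The quotient $P_n'/P_n$ is a sum of $n$ terms $rM_a'(\xi)s/(rM_a(\xi)s)$. Here $r,s\in\mathcal C$ are unit vectors independent of $\xi$, and $\|M_a'(\xi)\|\le e^{|\xi|}$. The denominator equals
$$\tfrac{1+\zeta}2\left(e^\xi r_1s_1+e^{-\xi}r_2s_2\right)+\tfrac{1-\zeta}2\left(r_1s_2+r_2s_1\right).$$
This is $e^{-\xi}$ times a quadratic polynomial in $e^\xi$ whose largest coefficient has modulus at least $c|1-\zeta^2|$. Factorizing it, we bound the denominator below by
$$c\,|1-\zeta^2|\,e^{-3|\xi|}\min(1,|\xi-l_1|)\min(1,|\xi-l_2|),$$
where $l_1,l_2$ do not depend on $\xi$. As in \eqref{cone}, it is also at least $c\,d\,e^{-|\xi|}$. Use the first bound to the power $1/3$ and the second to the power $2/3$. H\"older's inequality and (H) conclude.

\emph{Lower bound.} For $z=i\omega$ with $\omega>0$, the matrix $M_a(\xi)$ is, up to a phase, unitarily conjugate to
$$N_\xi=(a^2+\omega^2)^{-1/2}\begin{pmatrix}ae^\xi&\omega\\-\omega&ae^{-\xi}\end{pmatrix}\in SL_2(\R).$$
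On the unit circle $M_\Gamma$ preserves the form $|s_+|^2-|s_-|^2$, so $|P_n|$ is comparable to the norm of the product. By dominated convergence, $\gamma_0$ is the Poisson integral of the Lyapunov exponent $\gamma_*(\omega)$ of $N_\xi$. Since $\omega=a|1-\zeta|/|1+\zeta|$ on the circle, it suffices to prove
$$\gamma_*(\omega)\ge c/k^2,\qquad\mbox{where }k=\lceil C(1+\omega)\log(2+1/\omega)\rceil.$$

Let $\pi$ be the unitary representation of $SL_2(\R)$ on $L^2$ of the projective line. Since $\langle\pi(g)1,1\rangle\ge\|g\|^{-1}$, Jensen's inequality gives $\gamma_*\ge-\log\|\E\pi(N_\xi)\|$. Let $f$ be a unit vector and put
$$\epsilon=1-\|\E\pi(N_\xi)f\|^2=\E\|\pi(N_\xi)f-\E\pi(N_\xi)f\|^2.$$
Fix three disjoint compact intervals of positive probability. By Markov's inequality they contain points $s_0,s_1,s_2$ such that $g_j=N_{s_0}^{-1}N_{s_j}$ satisfies $\|\pi(g_j)f-f\|\le C\sqrt\epsilon$ for $j=1,2$.

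The trace of $g_j$ is $2+2a^2(\cosh(s_j-s_0)-1)/(a^2+\omega^2)$. So $g_j$ is hyperbolic, with translation length at least $c/(1+\omega)$. Its fixed points are
$$\pm\exp\left(-\tfrac{s_0+s_j}2\pm\operatorname{arsinh}\left(\tfrac a\omega\cosh\tfrac{s_j-s_0}2\right)\right),$$
with equal signs. Both exponents have derivative at most $-c$ in $s_j$. Hence the four fixed points are at mutual distance at least $c\min(1,\omega)$.

They therefore have disjoint neighbourhoods $V_j^\pm$ such that $g_j^k$ maps the complement of $V_j^-$ into $V_j^+$. The probability measure $|f|^2$ then gives mass at least $1-Ck\sqrt\epsilon$ to each of the two disjoint sets $V_j^+\cup V_j^-$. So $\epsilon\ge c/k^2$, as required.
\end{proof}

\subsection{Level lines of the height}

We identify $x\in\Z$ with the vertex $(x,0)$.

\begin{lemma}\label{level}
For each vertex $p=(n,t)$ there is an integer $X=X(n,t)\in[-N,N]$, not depending on $T$, such that
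$$|h(p)-h_0(X)|\le14\log t,\qquad|\Lambda_{O\to p}-\Lambda_{O\to X}|\le C\log t\quad\mbox{for }|1-\zeta|\le\tau.$$
\end{lemma}

\begin{proof}
Put $\hat h=h-h(p)$. The off-diagonal entries of \eqref{lax} show that there are functions $A^\pm$ on the vertices whose increment along each oriented edge $p'\to p''$ is $\mu^{-1}e^{\pm(\hat h(p')+\hat h(p''))}$. Extend $\hat h$ and $A^\pm$ bilinearly to each cell. Let $\mathcal K$ be the component of $\{|\hat h|\le10\log t\}$ containing $p$.

We claim that $\mathcal K$ meets the union $\Sigma$ of the left and bottom sides. If not, let $U$ be the component of the complement of $\mathcal K$ which contains $\Sigma$. Its relative boundary is connected, because a rectangle is unicoherent. On this boundary $\hat h$ is therefore constant, equal to $\pm10\log t$. Suppose that the sign is $+$; otherwise use $A^+$ in what follows.

By \eqref{edge}, $\hat h\ge6\log t$ on every cell meeting this boundary. So $A^-$ oscillates by at most $Ct^2t^{-12}$ on the boundary. But the boundary meets the oriented path formed by the top and right sides both before and after $p$. Along this path $A^-$ increases, and it gains at least $ct^{-2}$ on an edge at $p$, which lies in $\mathcal K$. This contradiction proves the claim.

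Thus a lattice path of length at most $Ct^2$, on which $|\hat h|\le14\log t$, joins $p$ to a vertex $p^*$ of $\Sigma$. Let $D_{p'}=\mathrm{diag}(e^{\hat h(p')},e^{-\hat h(p')})$. For $|1-\zeta|\le\tau$ we have $z=O(\tau)$, so each edge $p'\to p''$ of this path satisfies
$$D_{p'}M_\mu D_{p''}^{-1}=I+O(\tau t^{28}).$$
The product along the path is therefore $(I+o(1))D_{p^*}$, and both bounds hold with $p^*$ in place of $X$. If $p^*$ is on the left side, take $X=-N$. This is allowed because $h$ is constant on that side and $\1^TM_b(0)=\1^T$.
\end{proof}

\subsection{Comparison of normal derivatives}

For a vertex $p$ let $r_p=\1^TM_{O\to p}$ and $s_p=M_{p\to O'}\1$. The product $r_ps_p$ does not depend on $p$. Define
\begin{align*}
u_p^-&=\log|r_{p,1}|-\tfrac12\log|\det M_{O\to p}|-\Lambda_{O\to0},\\
u_p^+&=\log|r_ps_p/s_{p,2}|-\tfrac12\log|\det M_{O\to p}|-\Lambda_{O\to0},
\end{align*}
and $u_p=u_p^-$. For $p=(n,t)$, adding $\frac n2\log|\zeta|-\frac t2\log|\zeta-\zeta_b|$ to $u_p^\pm$ gives a harmonic function in the disc. By \eqref{cone}, \eqref{add} and \eqref{conc}, for $d\ge\delta/2$ and $x<x'$,
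\begin{gather}
u_p^\pm=\Lambda_{O\to p}-\Lambda_{O\to0}+O_\prec(1),\label{upm}\\
u_{x'}^\pm-u_x^\pm=\Lambda_{x\to x'}+O_\prec(1)=(x'-x)\gamma+O_\prec(\sqrt{x'-x}).\label{ux}
\end{gather}
Lemma \ref{level} now gives
\begin{equation}\label{uX}
u_p-u_x=(X-x)\gamma+O_\prec(1+\sqrt{|X-x|})\qquad(|1-\zeta|\le\tau,\ d\ge\delta/2).
\end{equation}

Let $\D=\{|\zeta|<1-\delta\}$ and let $\T$ be its boundary. The next proposition is the key to the proof.

\begin{proposition}\label{flux}
With probability $1-O(t^{-k})$ for all $k$, the following holds for all $p=(n,t)$, all $x\in[-N,N]$ and at all points of $\T$:
$$u_p-u_x\ge T^{0.4}\ \Rightarrow\ \partial u_p^-\ge\partial u_x^+-\tfrac12,\qquad
u_p-u_x\le-T^{0.4}\ \Rightarrow\ \partial u_p^+\le\partial u_x^-+\tfrac12.$$
\end{proposition}

\begin{proof}
We prove the first implication at a point $\zeta_1\in\T$; the second is symmetric. Let $\zeta_*=\zeta_1/|\zeta_1|$ and $Q=\{\zeta:|\zeta-\zeta_1|\le\tau^3,\ d\ge\delta/2\}$.

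\emph{Step 1: $u_p-u_x\ge T^{0.39}$ on $Q$.} If $|1-\zeta_1|<\tau/2$, this follows from \eqref{uX}, since $c/\log^2T\le\gamma\le C$ on $Q$.

Otherwise put $\zeta_2=(1-\tau^2)\zeta_*$ and $\Delta_\Gamma(\zeta)=\Lambda_\Gamma(\zeta_2)-\Lambda_\Gamma(\zeta)$. For $|w|\ge1$ and $\zeta\in Q$ we have $|\zeta-w|\le(1+C\tau)|\zeta_2-w|$. Since $P_\Gamma$ has degree at most $CT$ and no zeros in the disc, $\Delta_\Gamma\ge-1$ on $Q$ for every oriented path.

Proposition \ref{lyap} gives $|\gamma(\zeta_2)-\gamma(\zeta)|\le C/T$ on $Q$. Here we use the upper bound if $|1+\zeta_1|\le1/T$, and the gradient bound otherwise. Cut the bottom side into $O(T^{1/3})$ pieces of length at most $T^{2/3}$. Their variables $\Delta$ are independent, are at least $-1$, have mean $\prec1$, and are $\prec T^{1/3}$ by \eqref{conc}. So each has variance $\prec T^{1/3}$, and their sum is $\prec T^{1/3}$.

By \eqref{add}, $\Delta_{O\to p'}+\Delta_{p'\to O'}\prec T^{1/3}$ for every vertex $p'$. Both terms are at least $-1$, so each is $\prec T^{1/3}$. By \eqref{upm}, $u_p-u_x$ oscillates by $O_\prec(T^{1/3})$ on $Q$, and Step 1 follows.

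\emph{Step 2.} Let $\cT=M_{O\to p}^{-1}M_{O\to x}$. Then $r_p\cT=r_x$ and $\cT s_x=s_p$, whence
$$(r_ps_p)\,\cT_{21}=s_{p,2}\,r_{x,1}-(\det\cT)\,r_{p,1}\,s_{x,2}.$$
After division by $|r_ps_p|\,|\det\cT|^{1/2}$, the terms on the right have moduli $e^{u_x^--u_p^+}$ and $e^{u_p^--u_x^+}$. By Step 1 the second dominates on $Q$. So $\mathcal F=\cT_{21}^2/\det\cT$ has no zeros in $Q$, and there
$$\log|\mathcal F|=2(u_p^--u_x^+)+O(e^{-T^{0.3}}).$$
The error is harmonic, so its derivative at $\zeta_1$ is $o(1)$.

Now $\mathcal F$ is a rational function of $z$ of degree at most $CT$, with real coefficients and with poles only at $\pm a$ and $\pm b$. It is even: up to scalar factors, which cancel in $\mathcal F$, changing $z$ to $-z$ conjugates each matrix by $\mathrm{diag}(1,-1)$. So its order $o(w)$ at $\zeta=w$ satisfies $o(w)=o(1/\bar w)$. By \eqref{pois}, with $\mathcal P(\infty,\cdot)=1$,
$$\partial\log|\mathcal F|(\zeta_1)=\tfrac12\sum_wo(w)\,\mathcal P(w,\zeta_1).$$
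Consider the $w$ such that $w$ or $1/\bar w$ is within $\tau^3/2$ of $\zeta_*$. None is a pole, and the zeros among them satisfy $|w|>|\zeta_1|$. Their contribution is therefore non-negative.

For the other $w$ we have $\mathcal P(w,\zeta_*)+\mathcal P(1/\bar w,\zeta_*)=0$, and replacing $\zeta_*$ by $\zeta_1$ costs $O(\delta\tau^{-6})$. Hence $\partial\log|\mathcal F|(\zeta_1)\ge-CT\tau$, which proves the implication.
\end{proof}

\subsection{A Robin problem}

Write $f[\theta]=f((1-\delta)e^{i\theta})$. Let $\rho=\partial\gamma$ on $\T$, so that $\rho\ge0$ and $\int_{-\pi}^\pi\rho\,d\theta=\pi$. Define
$$\cR f=\gamma\,\partial f-\rho f\qquad\mbox{on }\T.$$

For real $w\in\D$ let $G_w$ be the Robin Green function: $G_w+\frac12\log|\zeta-w|$ is harmonic in $\D$, and $\cR G_w=0$. It exists, is unique and is smooth up to $\T$, since $\rho/\gamma$ is smooth, non-negative and not identically zero. Note that $G_0=\gamma$. Put $\psi_w=G_w/\gamma$.

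Green's formula gives $G_w(0)=\gamma(w)$ for $w\ne0$. For $f$ harmonic in $\D$, smooth up to $\T$ and even in $\theta$, it gives
\begin{equation}\label{green}
f(w)=-\frac2\pi\int_0^\pi\psi_w\,\cR f\,d\theta.
\end{equation}
We need two poles. Write $\psi=\psi_{\zeta_b}$, and set
$$\zeta_0=1-\tau,\qquad\widehat\psi=\psi_{\zeta_0}/\gamma(\zeta_0),\qquad k[\theta]=|\psi[\theta]-\psi[0]|,\qquad v_T=\psi(\zeta_0).$$

\begin{lemma}\label{shape}
On $[0,\pi]$ the function $\psi[\theta]$ is strictly decreasing if $a>b$ and strictly increasing if $a<b$. On $\T$ and at $\zeta_0$ we have $c\le\psi\le C$. Moreover $\widehat\psi[\theta]=\Phi(k[\theta])$, where $\Phi$ is decreasing and convex, $\Phi\ge c$ and $\Phi\prec1$.
\end{lemma}

\begin{proof}
Consider a non-constant combination $g=c_0+c_1\psi+c_2\widehat\psi$ on the closed upper half of $\D$, with infinite values allowed. Mark the point $0$ and the poles of $g$. Away from the marked points $\mathrm{div}(\gamma^2\nabla g)=0$, and $\partial g=0$ on $\T$. By the strong maximum principle and Hopf's lemma, every component of $\{g\ne0\}$ contains a marked point.

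Suppose that $g$ has alternating signs at $\theta_1<\dots<\theta_j$ in $(0,\pi)$. Join each of these points to a marked point inside its component. Consecutive curves are disjoint, so by Jordan's theorem their ends are strictly decreasing on the real diameter.

With two marked points this gives $j\le2$. Hence $\psi$ and $\widehat\psi$ are monotone, in the directions stated. They are strictly monotone because a harmonic function is determined by its Cauchy data on an arc. With three marked points and $j=3$, the first curve ends at $\zeta_0$. So $\Phi$ minus an affine function never shows the signs $-,+,-$, which means that $\Phi$ is convex.

The property of components also gives $G_w\ge0$. By $G_w(0)=\gamma(w)$ and Harnack's inequality, $\psi$ is bounded above and below on fixed small circles around $\zeta_b$ and $0$, and $\widehat\psi\ge c$ on $|\zeta|=1/2$. The property of components extends these bounds outside the circles.

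Finally let $w=\zeta_0$ and $w^*=(1-\delta)^2/w$. The derivative $\partial G_w=\rho\psi_w$ is non-negative with integral $\pi$. By \eqref{pois},
$$G_w(\zeta)=\mathrm{const}-\tfrac12\log|(\zeta-w)(\zeta-w^*)|+\frac1\pi\int_{-\pi}^\pi\log|\zeta-(1-\delta)e^{i\theta}|\;\partial G_w[\theta]\,d\theta.$$
So $G_w\le G_w(0)+C\log T$ on $\T$. Since $\gamma[0]$ and $\gamma(\zeta_0)$ are at least $c/\log^2T$, we get $\Phi(0)\prec1$.
\end{proof}

For an arc $I$, let $\|g\|_I$ be the supremum of $|\int_{I'}g\,d\theta|$ over the arcs $I'\subset I$, and let $\|g\|=\|g\|_\T$. Put
$$\cG=[0,\pi-T^{-\kappa}],\qquad\cG'=\{|\theta|\le\pi-T^{-\kappa}/2\}.$$
By Proposition \ref{lyap}, $1/\gamma\prec T^{2\kappa}$ on $\cG'$.

\begin{lemma}\label{harm}
Let $f$ be harmonic in $\D$ and smooth up to $\T$, with $|\partial f|\le T^C$ on $\T$.
\begin{enumerate}
\item[(i)] $\|\partial f\|\prec\sup|f|+T^{-1}$ and $\sup|f-f(0)|\prec\|\partial f\|+T^{-1}$.
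\item[(ii)] If $I$ is the arc of centre $\theta_1$ and radius $R$, and $|\theta-\theta_1|\le R/2$, then
$$f[\theta]-f[\theta_1]\prec\|\partial f\|_I+R^{-1}|\theta-\theta_1|\,\|\partial f\|+T^{-1}.$$
\item[(iii)] $\|\cR f\|_{[\pi-T^{-\kappa},\pi]}\prec T^{-\kappa}(1+\sup|f|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, the conjugate function of $f$ is a primitive of $\partial f$ on $\T$. Both functions are H\"older-$\frac12$ with a polynomial constant. So the Hilbert transform relating them may be truncated at a polynomially small distance, with error $T^{-1}$. The truncated kernel has $L^1$ norm $O(\log T)$, which gives (i). Splitting the integral into $I$ and its complement gives (ii).

In (iii) we must bound the flux of the divergence-free field $\gamma\nabla f-f\nabla\gamma$ through a subarc. Replace the subarc by two radial segments of length $T^{-\kappa}$ and the arc joining their inner ends. On this curve $\gamma\le CT^{-\kappa}$ and $|\nabla\gamma|\le CT^{-\kappa}/d$, by Proposition \ref{lyap}. Also $|\nabla f|\le C\min(\sup|f|/d',\,T^Cd'^{-1/2})$, where $d'$ is the distance to $\T$. Integration gives (iii).
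\end{proof}

\subsection{The first order}

Fix $p=(n,t)$ with $|n|\le N/4$, and put
$$\bar u=n\gamma-tG_{\zeta_b},\qquad\bar y=\bar u/\gamma=n-t\psi,\qquad\tilde u=u_p-\bar u.$$
Then $\tilde u$ is harmonic in $\D$, and $\partial\bar u=\rho\bar y$ on $\T$. We take $A'$ so large that $|\bar y|\le N/2$ on $\T$.

Given an integer $\ell$, divide the bottom side into blocks $J$ with ends in $\ell\Z$. For $x\in\ell\Z$ let
$$S_x=\mathrm{sign}(x)\sum_J(\Lambda_J-\E\Lambda_J),$$
the sum being over the blocks between $0$ and $x$. By \eqref{ux},
\begin{equation}\label{blocks}
u_x^\pm-x\gamma=u_0^\pm+S_x+\mathrm{sign}(x)\sum_J\epsilon_J^\pm,
\end{equation}
where $u_0^\pm$ and the $\epsilon_J^\pm$ are harmonic and $\prec1$. Explicitly, $\epsilon_J^\pm$ is the increment of $u^\pm$ over $J$ minus $\ell\gamma+\Lambda_J-\E\Lambda_J$.

Call \emph{staircase} a deterministic even function $y(\theta)$ with values in $\ell\Z$ which is monotone on $[0,\pi]$. By $\partial S_{y(\theta)}$ we mean $\partial S_x[\theta]$ at $x=y(\theta)$, and similarly for $u^\pm$. A block contributes to $S_{y(\theta)}$ on at most two arcs. Its integrated contributions are centred, independent of those of other blocks, and $\prec\sqrt\ell$ by Lemma \ref{harm}(i). Hence, if $x$ is deterministic and $|y(\theta)-x|\le L$ on $I$,
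\begin{equation}\label{crude}
\|\partial S_{y(\theta)}-\partial S_x\|_I\prec\sqrt L.
\end{equation}

\begin{proposition}\label{first}
We have $\tilde u\prec\sqrt T$ in $\D$. Consequently $X-n+t\psi(\zeta)\prec\sqrt T$ for $\zeta=\zeta_0$ and for $\zeta=1-\delta$.
\end{proposition}

\begin{proof}
Take $\ell=\lfloor\sqrt T\rfloor$ and $L=T^{1/2+\epsilon}$. Let $y(\theta)$ be $\bar y[\theta]+L$ rounded to $\ell\Z$. By \eqref{blocks} and \eqref{crude},
$$g_0=\partial u^+_{y(\theta)}-(\bar y+L)\rho-1\qquad\mbox{satisfies}\qquad\|g_0\|\prec\sqrt T.$$
Choose a smooth, polynomially bounded $g\le g_0$ with $\int(g_0-g)\,d\theta\le1$, and let $\bar g$ be its mean. Let $V=V_0-\bar g\log|\zeta|$, where $V_0$ is harmonic, $V_0(0)=0$ and $\partial V_0=g-\bar g$ on $\T$. Then $\bar g\prec\sqrt T$, and $V\prec\sqrt T$ on $\T$.

The function $\Psi=\tilde u-L\gamma-V$ is harmonic away from $0$, and it tends to $-\infty$ at $0$ because $L/2>|\bar g|$. So it attains its maximum at a point of $\T$. At that point
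$$0\ge\partial\Psi\ge\partial u_p^--\partial u^+_{y(\theta)}+1.$$
By Proposition \ref{flux}, $u_p<u_{y(\theta)}+T^{0.4}$ there. By \eqref{ux}, $u_{y(\theta)}=(\bar y+L)\gamma+O_\prec(\sqrt T)$. Hence $\max\Psi\le O_\prec(\sqrt T)$, and $\tilde u\le CL+O_\prec(\sqrt T)$ on $\T$.

The lower bound is obtained in the same way from $u_p^+$, $u_y^-$ and $\bar y-L$. As $\epsilon$ is arbitrary, the first claim follows from the maximum principle. The second follows from \eqref{uX} with $x=0$.
\end{proof}

\subsection{The fluctuations}

From now on $\ell=\lfloor T^{0.4}\rfloor$ and $|n-v_Tt|\le T^{1/2+\kappa}$. By Proposition \ref{first}, $t(v_T-\psi[0])\prec\sqrt T$, so $\bar y[0]\prec T^{1/2+\kappa}$. Fix an offset $o\in[0,1)$; all estimates will be uniform in $o$. Define the staircase
$$x(\theta)=\mathrm{sign}(a-b)\,\ell\,\lfloor tk[\theta]/\ell+o\rfloor,\qquad\nu(\theta)=\partial S_{x(\theta)}.$$
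By Lemma \ref{shape}, $\bar y[\theta]-x(\theta)=\bar y[0]+O(\ell)$.

\begin{lemma}\label{noise}
Let $y$ be a staircase with $|y|\le3N/4$, and let $j\in\ell\Z$ with $|j|\le T^{0.6}$. Then
\begin{gather}
\sup_{\cG'}\left|u^\pm_{y(\theta)}-y\gamma-S_{y(\theta)}\right|+\left\|\partial u^\pm_{y(\theta)}-y\rho-\partial S_{y(\theta)}\right\|_{\cG'}\prec T^{0.3},\label{n1}\\
\left\|\partial u^\pm_{x(\theta)+j}-(x+j)\rho-\nu\right\|_{\cG'}\prec T^{0.4}.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
Within distance $\delta/2$ of the arc $\cG'$ of $\T$ we have $\gamma\ge T^{-3\kappa}$. By \eqref{conc}, any stretch $\Gamma$ of $\ell$ initial sites has $\Lambda_\Gamma\ge T^{0.3}$ there, except with superpolynomially small probability. For $r,r'\in\mathcal C$, \eqref{cone} bounds the sine of the angle between $r^TM_\Gamma$ and $r'^TM_\Gamma$ by $T^Ce^{-2\Lambda_\Gamma}$. The same holds for columns.

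The increment $u_x^--u_{x-1}^-$ depends only on $\xi_x$ and on the direction of $r_{x-1}$. Up to errors $O_\prec(T^{-k})$ for all $k$, it is thus a fixed function of $\xi_{x-\ell},\dots,\xi_x$. Its mean is therefore constant up to $O(T^{-k})$, uniformly in the distance to the left end once this distance exceeds $\ell$. The Ces\`aro limit of these means is $\gamma$, so they equal $\gamma+O(T^{-k})$. The same argument, from the right, applies to $u^+$.

Thus, up to negligible errors, $\epsilon_J^\pm$ is centred and depends only on $J$ and its two neighbours. By harmonicity this also holds for $\partial\epsilon_J^\pm$ on $\cG'$. The values of $\epsilon_J^\pm$, and the integrals of $\partial\epsilon_J^\pm$ over arcs, are $\prec1$. There are $O(T^{0.6})$ blocks, which we split into three independent families. This gives \eqref{n1}.

For \eqref{n2} it remains to bound the integral of $\partial S_{x(\theta)+j}-\partial S_{x(\theta)}$ over an arc $I$. Up to sign it is $\sum_J(Y_J-\E Y_J)$, where
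$$Y_J=\int_{I_J}\partial\Lambda_J\,d\theta\ \ge0$$
and $I_J$ is the set of $\theta\in I$ for which $J$ lies between $x(\theta)$ and $x(\theta)+j$. Each $\theta$ belongs to $|j|/\ell$ of these sets, and $\E Y_J=\ell\int_{I_J}\rho+O_\prec(1)$. So $\sum\E Y_J\prec T^{0.6}$.

Since $Y_J-\E Y_J\prec T^{0.2}$ and $\E|Y_J-\E Y_J|\le2\E Y_J$, the total variance is $\prec T^{0.8}$. The sum is therefore $\prec T^{0.4}$.
\end{proof}

\begin{proposition}\label{second}
We have $\left\|\left(\cR\tilde u-\cR S_{x(\theta)}\right)/\gamma\right\|_{\cG}\prec T^{1/2-2\kappa}$.
\end{proposition}

\begin{proof}
On $\cG'$ put $e(\theta)=(u_p-u_{x(\theta)})[\theta]/\gamma[\theta]$. By Proposition \ref{first} and \eqref{ux}, $e\prec T^{1/2+2\kappa}$.

\emph{Step 1: the boundary condition on an arc.} Suppose that $e_-\le e\le e_+$ on an arc $I\subset\cG'$, where $|e_\pm|\le T^{0.55}$. Let $j$ be $e_--T^{0.41}$ rounded down to $\ell\Z$. By \eqref{ux}, on $I$,
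$$u_p-u_{x(\theta)+j}=(e-j)\gamma+O_\prec(T^{0.3})\ge T^{0.4}.$$
Apply Proposition \ref{flux} and then \eqref{n2}, which holds for all $j$ simultaneously. Do the same with $e_+$, and use $\|\partial u_p^+-\partial u_p^-\|\prec1$. We obtain
\begin{equation}\label{sand}
e_-\int_I\rho-O_\prec(T^{0.41})\le\int_I(\partial u_p-x\rho-\nu)\le e_+\int_I\rho+O_\prec(T^{0.41}).
\end{equation}

\emph{Step 2: $e$ is nearly constant on few arcs.} Consider the measure $\lambda=(1+\rho)\,d\theta+|dk|$ on the circle, whose mass is bounded. Define $R(\theta)$ by
$$\lambda([\theta-R(\theta),\theta+R(\theta)])=T^{-12\kappa}.$$
The function $R$ is $1$-Lipschitz. Also $R\ge T^{-C}$, because $\rho\le T^C$ and $\psi$ is H\"older-$\frac12$ with a polynomial constant. By Fubini's theorem,
$$\int\frac{d\theta}{R(\theta)}=T^{12\kappa}\int\lambda(d\theta')\int_{|\theta-\theta'|\le R(\theta)}\frac{d\theta}{R(\theta)}\le CT^{12\kappa}\log T.$$
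So $\cG$ can be partitioned into $O_\prec(T^{18\kappa})$ arcs, each lying within distance $T^{-6\kappa}R(\theta_1)$ of some point $\theta_1\in\cG$.

Fix such a $\theta_1$. Let $x_1=x(\theta_1)$, and let $I\subset\cG'$ be the arc of centre $\theta_1$ and radius $R(\theta_1)$. On $I$ we have $|x(\theta)-x_1|\le CT^{1-12\kappa}$. The harmonic function $f=\tilde u-(u_{x_1}-x_1\gamma)$ is $\prec\sqrt T$, and
$$\partial f=(\partial u_p-x\rho-\nu)+(x-\bar y)\rho+(\nu-\partial S_{x_1})-(\partial u_{x_1}-x_1\rho-\partial S_{x_1}).$$
In the norm $\|\cdot\|_I$, the four terms are respectively $\prec T^{1/2-10\kappa}$ by \eqref{sand}, $\prec T^{1/2-11\kappa}$, $\prec T^{1/2-6\kappa}$ by \eqref{crude}, and $\prec T^{0.3}$ by \eqref{n1}. Apply Lemma \ref{harm}(ii) to $f$ and to $\gamma_0$. For $|\theta-\theta_1|\le T^{-6\kappa}R(\theta_1)$ it gives
$$f[\theta]-f[\theta_1]\prec T^{1/2-6\kappa},\qquad\gamma[\theta]-\gamma[\theta_1]\prec T^{-6\kappa}.$$
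By \eqref{ux}, on $I$,
$$e=\bar y[0]+f/\gamma+O_\prec(T^{1/2-4\kappa}).$$
Since $1/\gamma\prec T^{2\kappa}$, the oscillation of $e$ on each arc of the partition is $\prec T^{1/2-2\kappa}$.

\emph{Step 3.} Sum \eqref{sand} over the partition. As $0.41+18\kappa<\frac12-2\kappa$, we get
$$\|\partial u_p-\nu-(x+e)\rho\|_\cG\prec T^{1/2-2\kappa}.$$
By \eqref{n1}, $x+e=(u_p-S_{x(\theta)})/\gamma+O_\prec(T^{0.3+2\kappa})$. Since $\cR u_p=\cR\tilde u$, this is the claim.
\end{proof}

\subsection{Conclusion of the proof}\label{concl}

For a block $J$ and $s\ge0$ define
$$H_J(s)=\frac2\pi\int_{\{\theta\in\cG:\,k[\theta]\ge s\}}\widehat\psi\;\cR(\Lambda_J-\E\Lambda_J)\,d\theta.$$
These variables are centred and independent for distinct blocks. They are $\prec\sqrt\ell$, because $\gamma$ and $\widehat\psi$ have supremum and total variation $\prec1$. Let $J_1,J_2,\dots$ be the successive blocks starting from $0$ in the direction $\mathrm{sign}(a-b)$, and put
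$$Z^{(o)}=\mathrm{sign}(a-b)\sum_{j\ge1}H_{J_j}\left((j-o)\ell/t\right),\qquad
\sigma_T^2=\frac1\ell\int_0^\infty\Var H_J(s)\,ds.$$

Apply \eqref{green} to $\tilde u$ at $\zeta_0$. On $\cG$ use Proposition \ref{second}, with the weight $\gamma\widehat\psi$. On the rest of $[0,\pi]$ use Lemma \ref{harm}(iii), Proposition \ref{first} and the monotonicity of $\widehat\psi$. The result is
$$\tilde u(\zeta_0)/\gamma(\zeta_0)=-Z^{(o)}+O_\prec(T^{1/2-\kappa}).$$
Proposition \ref{first} gives $X\prec T^{1/2+\kappa}$. So \eqref{uX} yields
\begin{equation}\label{key}
X(n,t)=n-v_Tt-Z^{(o)}+O_\prec(T^{1/2-\kappa}).
\end{equation}

\emph{Convergence of the constants.} The left side of \eqref{key} depends neither on $o$ nor on $T$. Hence the standard deviations of the $Z^{(o)}$ differ from each other by $O_\prec(T^{1/2-\kappa})$. Since $\int_0^1\Var Z^{(o)}\,do=t\sigma_T^2$, each of them equals $\sigma_T\sqrt t+O_\prec(T^{1/2-\kappa})$.

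At $t=2T$ we may use both $T$ and $2T$. By Proposition \ref{first}, $t(v_T-v_{2T})\prec\sqrt T$, so $n=\lfloor v_Tt\rfloor$ is admissible for both. Comparing means and standard deviations in \eqref{key}, we get
$$v_T-v_{2T}\prec T^{-1/2-\kappa},\qquad\sigma_T-\sigma_{2T}\prec T^{-\kappa}.$$
Therefore $v=\lim v_T$ and $\sigma=\lim\sigma_T$ exist, with the same rates. They do not depend on $A$, and $v>0$ by Lemma \ref{shape}.

Let $Z_t$ be $Z^{(0)}$ without the terms whose blocks meet $[-t^{0.6}-1,t^{0.6}+1]$. The removed part is $\prec T^{0.3}$. Part (i) of the theorem follows from Lemma \ref{level} and Proposition \ref{first}. Part (ii), with $c=\kappa/2$, follows from \eqref{key}. Part (iii) follows from Lyapunov's central limit theorem, as the summands are $\prec T^{0.2}$.

\emph{Positivity of $\sigma$.} Let $f=\Lambda_J-\E\Lambda_J$ and $Y=f(\zeta_b)-\psi[0]f(0)$. By \eqref{green} and Lemma \ref{harm}(iii),
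$$\pm Y=\frac2\pi\int_\cG k\,\cR f\,d\theta+O_\prec(T^{-\kappa}\sqrt\ell)
=\int_0^{k[\pi]}\left(\frac s{\Phi(s)}\right)'H_J(s)\,ds+O_\prec(T^{-\kappa}\sqrt\ell).$$
Since $\Phi$ is positive, decreasing and convex, $s|\Phi'(s)|\le\Phi(0)$. So $(s/\Phi)'\prec1$, and
\begin{equation}\label{upper}
\sqrt{\Var Y}\prec\sqrt\ell\,(\sigma_T+T^{-\kappa}).
\end{equation}

We now bound $\Var Y$ from below. Number the sites of $J$ from $1$ to $\ell$. The value $P_J(0)$ is a product of functions of neighbouring variables, so the mixed derivative of $f(0)$ in $\xi_i$ and $\xi_{i+2}$ vanishes. The value $P_J(\zeta_b)$ is proportional to the Ising partition function
$$\sum_{s\in\{\pm1\}^{\ell+1}}\ \prod_{j=1}^\ell(a/b)^{s_{j-1}s_j/2}\,e^{\xi_j(s_{j-1}+s_j)/2}.$$
By the Markov property of the spins, the mixed derivative of its logarithm is
$$\tfrac14\Cov(s_{i-1}+s_i,\,s_{i+1}+s_{i+2})=\tfrac14(1+\vartheta)(1+\vartheta')\Cov(s_i,s_{i+1}).$$
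Here $\vartheta$ and $\vartheta'$ are the slopes of $\E(s_{i-1}|s_i)$ and $\E(s_{i+2}|s_{i+1})$, so $|\vartheta|,|\vartheta'|\le q<1$. The last covariance has the sign of $a-b$, and its modulus is at least $c\,e^{-C(|\xi_i|+|\xi_{i+1}|+|\xi_{i+2}|)}$.

Let $\xi_i'$ and $\xi_{i+2}'$ be independent copies and $m=\E\xi_0$. Then $\E\,Y(\xi_i-m)(\xi_{i+2}-m)$ is one quarter of the expectation of $(\xi_i-\xi_i')(\xi_{i+2}-\xi_{i+2}')$ times the corresponding double difference of $Y$. By the sign and the bound just found, its modulus is at least $c$. The products $(\xi_i-m)(\xi_{i+2}-m)$ are orthogonal, so Bessel's inequality gives $\Var Y\ge c\ell$.

By \eqref{upper}, $\sigma_T\ge T^{-\epsilon}$ for every $\epsilon>0$ and all large $T$. Since $\sigma_T-\sigma\prec T^{-\kappa}$, we conclude that $\sigma>0$. \qed

\section{Bibliographical comments}

The characterization of Letac and Weso\l owski (2022) was placed among Yang--Baxter maps by Sasada and Uozumi (2022), and its matrix version is treated by Letac, Piccioni and Weso\l owski (2026). These works concern the laws which $F$ preserves.

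The earlier work closest to our theorems goes in three directions.

(1) \emph{Fluctuations in integrable systems.} For hard rods, see Boldrighini and Wick (1988), and Ferrari and Olla (2023), who proved that equilibrium fluctuations are translated rigidly by a Brownian motion. Olla, Sasada and Suda (2024) obtained Brownian limits for solitons of the box-ball system. Aggarwal and Nicoletti (2026a) proved Gaussian fluctuations of currents and quasi-particles for the Toda lattice in thermal equilibrium.

(2) \emph{Non-equilibrium data.} Hydrodynamic limits, which are laws of large numbers, were proved by Croydon and Sasada (2021) for the box-ball system and by Aggarwal and Nicoletti (2026b) for the Toda lattice. We know of no earlier fluctuation theorem for an interacting integrable lattice with continuous variables started from a general i.i.d.\ law.

(3) \emph{Anomalous currents.} Non-Gaussian fluctuations in symmetric equilibrium states were observed by Krajnik, Ilievski and Prosen (2022). The M-Wright law was computed for a cellular automaton by Krajnik et al.\ (2022) and for a constrained quantum chain by Fujimoto et al.\ (2026). For the XXZ chain it is predicted by Gopalakrishnan et al.\ (2024) and Yoshimura et al.\ (2026). The picture of a frozen profile displaced by ballistic modes comes from this literature.

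Several ingredients of the proof have classical sources. The representation \eqref{lax} is of the type described by Suris and Veselov (2003). The functions $A^\pm$ are lattice counterparts of the exponential functionals of Matsumoto and Yor (2001). The lower bound in Proposition \ref{lyap} is a quantitative form of the argument of Furstenberg (1963). The equation $\cR\bar u=0$ is a form of the effective velocity equation of El (2003). Potential theory was used for such problems by Lax and Levermore (1983) and by Kuijlaars and Tovbis (2021). Comparing a solution with a one-parameter family of known ones, as in Proposition \ref{flux}, is in the spirit of Kruzhkov (1970).

\small
\medskip\noindent{\bf References}
\begin{enumerate}
\item {\sc Aggarwal, A., Nicoletti, M.}, Fluctuations for the Toda lattice. {\em arXiv} {\bf 2604.14346} (2026a).
\item {\sc Aggarwal, A., Nicoletti, M.}, Hydrodynamic limit of the Toda lattice. {\em arXiv} {\bf 2611.23805} (2026b).
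\item {\sc Bao, K.V., Noack, C.}, Characterizations of the generalized inverse Gaussian, asymmetric Laplace, and shifted (truncated) exponential laws via independence properties. {\em arXiv} {\bf 2107.01394} (2021).
\item {\sc Boldrighini, C., Wick, W.D.}, Fluctuations in a one-dimensional mechanical system. I. {\em J. Stat. Phys.} {\bf 52} (1988).
\item {\sc Croydon, D.A., Sasada, M.}, Detailed balance and invariant measures for discrete KdV- and Toda-type systems. {\em arXiv} {\bf 2007.06203} (2020).
\item {\sc Croydon, D.A., Sasada, M.}, Generalized hydrodynamic limit for the box-ball system. {\em Comm. Math. Phys.} {\bf 383} (2021).
\item {\sc El, G.A.}, The thermodynamic limit of the Whitham equations. {\em Phys. Lett. A} {\bf 311} (2003).
\item {\sc Ferrari, P.A., Olla, S.}, Macroscopic diffusive fluctuations for generalized hard rods dynamics. {\em arXiv} {\bf 2305.13037} (2023).
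\item {\sc Fujimoto, K., Ishiyama, T., Kurose, T., Yoshimura, T., Sasamoto, T.}, Exact anomalous current fluctuations in quantum many-body dynamics. {\em arXiv} {\bf 2602.24008} (2026).
\item {\sc Furstenberg, H.}, Noncommuting random products. {\em Trans. Amer. Math. Soc.} {\bf 108} (1963).
\item {\sc Gopalakrishnan, S., Morningstar, A., Vasseur, R., Khemani, V.}, Distinct universality classes of diffusive transport from full counting statistics. {\em Phys. Rev. B} {\bf 109} (2024).
\item {\sc Krajnik, \v Z., Ilievski, E., Prosen, T.}, Absence of normal fluctuations in an integrable magnet. {\em Phys. Rev. Lett.} {\bf 128} (2022).
\item {\sc Krajnik, \v Z., Schmidt, J., Pasquier, V., Ilievski, E., Prosen, T.}, Exact anomalous current fluctuations in a deterministic interacting model. {\em Phys. Rev. Lett.} {\bf 128} (2022).
\item {\sc Kruzhkov, S.N.}, First order quasilinear equations in several independent variables. {\em Math. USSR Sb.} {\bf 10} (1970).
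\item {\sc Kuijlaars, A., Tovbis, A.}, On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems. {\em arXiv} {\bf 2101.03964} (2021).
\item {\sc Lax, P.D., Levermore, C.D.}, The small dispersion limit of the Korteweg--de Vries equation. I. {\em Comm. Pure Appl. Math.} {\bf 36} (1983).
\item {\sc Letac, G., Piccioni, M., Weso\l owski, J.}, GIG random matrices and a Yang--Baxter extension of the Matsumoto--Yor property. {\em arXiv} {\bf 2602.12713} (2026).
\item {\sc Letac, G., Weso\l owski, J.}, About an extension of the Matsumoto--Yor property. {\em arXiv} {\bf 2203.05404} (2022).
\item {\sc Matsumoto, H., Yor, M.}, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. Part II. {\em Nagoya Math. J.} {\bf 162} (2001).
\item {\sc Olla, S., Sasada, M., Suda, H.}, Scaling limits of solitons in the box-ball system. {\em arXiv} {\bf 2411.14818} (2024).
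\item {\sc Sasada, M., Uozumi, R.}, Yang--Baxter maps and independence preserving property. {\em arXiv} {\bf 2212.00963} (2022).
\item {\sc Suris, Yu.B., Veselov, A.P.}, Lax matrices for Yang--Baxter maps. {\em J. Nonlinear Math. Phys.} {\bf 10}, suppl.\ 2 (2003).
\item {\sc Yoshimura, T., Krajnik, \v Z., Bastianello, A., Ilievski, E.}, Anomalous hydrodynamic fluctuations in the quantum XXZ spin chain. {\em arXiv} {\bf 2602.24242} (2026).
\end{enumerate}
\end{document}
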